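\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\pd}{\partial}
\newcommand{\D}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Electroweak Magnetic Black Hole: Minimal Mass for Arbitrary Charge and Physical Implication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known mass formulas for magnetic black holes with electroweak hair come from static symmetric solutions or from estimates. We prove a Penrose inequality for the Einstein-Weinberg-Salam theory which includes the energy of the hair. It holds for every magnetic charge $2\pi n/e$ on any maximal slice with a connected horizon, needs no symmetry, and uses only $M_H\geq M_Z$. It shows that the Reissner-Nordstr\"om black hole is the unique lightest state of given area and charge whenever the mean magnetic field on the horizon is at most $M_W^2/e$. The extremal bound $M\geq nM_P/(2\sqrt\alpha)$ holds for $n=1$ and for $n\geq n_c=2\alpha M_P^2/M_W^2$, and fails for every $2\leq n\leq n_c-1$. By solving the Einstein constraints we show that the inequality gives the least possible mass to within $0.6\,\%$ for every charge. This fixes the classical mass floor for the remnants of primordial magnetic black holes.
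\end{abstract}

\maketitle

\section{Introduction}

Dirac's quantization condition fixes the charge of a magnetic monopole but leaves its mass open \cite{dirac}. The standard model alone does not settle the mass either, because its Cho-Maison monopole has a hypermagnetic core of infinite energy \cite{cm}. With gravity a horizon hides the core, and one can ask how light a black hole of magnetic charge $2\pi n/e$ can be. This matters in cosmology, since a primordial magnetic black hole which keeps its charge cannot evaporate below this mass.

In the Einstein-Maxwell theory the answer is the extremal Reissner-Nordstr\"om (RN) mass $M_e=nM_P/(2\sqrt\alpha)$. In the Einstein-Weinberg-Salam (EWS) theory the W boson can condense and screen the SU(2) part of the flux, which lowers the mass. Following Bai and Korwar \cite{bk}, Cho, Kim, and Oh \cite{cko} obtained the limits
\begin{gather}
M\gtrsim \cos\theta_W\frac{M_P}{\sqrt\alpha}+3.8~{\rm TeV},
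\qquad r_H\leq\frac1{M_W}
\label{old}
\end{gather}
on the mass and the horizon radius of the hairy black hole, and applied them to cosmology. These limits concern static spherical solutions with $n=2$. The first uses a numerical profile, and the second assumes that the profile is monotonic.

For $n>2$ the hair is not spherical. Maldacena \cite{mald} described it as a corona of Ambj\o rn-Olesen vortices \cite{ao}, estimated its energy to be proportional to $n^{3/2}$, and argued that it disappears near the charge
\begin{gather}
n_c=\frac{2\alpha M_P^2}{M_W^2}.
\label{nc}
\end{gather}
Its phenomenology was studied in Ref.~\cite{bbko}. Gervalle and Volkov \cite{gv} constructed axially symmetric solutions numerically, and found extremal ones with $M<M_e$. A particular solution, however, bounds the least mass only from above.

Lower bounds without symmetry come from the charged Penrose inequality \cite{jang,hi,dk}, which recent preprints extend to non-maximal slices \cite{dol,oai}. It requires a source-free Abelian field. In the EWS theory it therefore sees only the hypercharge, and gives $M\geq\cos\theta_W\,M_e\simeq0.88\,M_e$ however large the black hole is. Similarly, the area inequality for Yang-Mills fields \cite{jar} involves a charge on the horizon which is not fixed by the charge at infinity. As far as we know, no general bound has included the hair, and it has not been shown that a large RN black hole is the lightest state of its area and charge.

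{\it This paper has two aims. The first is to prove a lower bound on the mass which holds for every charge and every shape of the hair. The second is to construct black holes which nearly saturate it, and so to determine the minimal mass as a function of the charge.}

The bound has the form
\begin{gather}
M\geq\cM_n(r_H)=\frac{r_H}{2G}+4\pi\int_{r_H}^\infty U_n(r)\,dr,
\label{main}
\end{gather}
where $U_n$ is the elementary function (\ref{Un}). For $r_H\geq\sqrt{n/2}/M_W$ the right side is exactly the RN mass, and only the RN black hole attains it. For small black holes of even charge it adds to the hypercharge bound the hair energy
\begin{gather}
E_0\Big(\frac n2\Big)^{3/2},\qquad
E_0=\frac{16\pi}{3g^2}\,\frac{M_WM_H}{M_W+M_H}\simeq1.92~{\rm TeV}.
\label{E0}
\end{gather}
We show that this coefficient is within $2.5\,\%$ of the best possible one at large charge, and that (\ref{nc}) is, to within one unit, the charge above which $M\geq M_e$ becomes true.

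The lower bound combines two known ideas. One is Jang's use of the inverse mean curvature flow for charged black holes \cite{jang}, which Huisken and Ilmanen's theory makes rigorous \cite{hi}. The other is the Bogomol'nyi identity which Ambj\o rn and Olesen used in the plane for $M_H=M_Z$ \cite{ao}. They fit together because, for $M_H\geq M_Z$, this identity bounds the electroweak energy on an arbitrary curved surface in terms of its area and flux alone.

Section II sets up the problem and states the geometric results that we use. Section III derives the energy bound on a surface, and Section IV the bounds on the horizon and the mass. Section V determines when the RN black hole ceases to be the lightest state. Section VI constructs black holes close to the minimal mass, and Section VII discusses the implications and the limits of the results.

\section{Magnetic Black Holes in Einstein-Weinberg-Salam Theory: A Review}

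The bosonic EWS Lagrangian is
\begin{gather}
{\cal L}=\frac{R^{(4)}}{16\pi G}-|\D_a\phi|^2-V-\frac14\vec F_{ab}^2-\frac14Y_{ab}^2,\nn\\
\D_a=\pd_a-\frac i2\big(g\,\vec\tau\cdot\vec A_a+g'B_a\big),\qquad
V=\frac\lambda8(\rho^2-\rho_0^2)^2,\qquad \rho^2=2\phi^\dagger\phi,
\end{gather}
where $\vec F$ and $Y=dB$ are the SU(2) and hypercharge field strengths. We have $G=1/M_P^2$, $e=g\sin\theta_W=g'\cos\theta_W$, $\alpha=e^2/4\pi$, and
\begin{gather}
M_W^2=\frac{g^2\rho_0^2}4,\qquad M_Z^2=\frac{(g^2+g'^2)\rho_0^2}4,\qquad
M_H^2=\lambda\rho_0^2,\qquad V_0\equiv\frac{\lambda\rho_0^4}8=\frac{M_W^2M_H^2}{2g^2}.
\end{gather}
Throughout we assume, as is true in nature, that
\begin{gather}
M_H\geq M_Z,\qquad\text{that is,}\qquad4\lambda\geq g^2+g'^2.
\label{hz}
\end{gather}
For numerical values and in Section VI we take $M_W=80.4$, $M_Z=91.2$, $M_H=125.2$, $\rho_0=246.2$, and $M_P=1.22\times10^{19}$, all in GeV. At tree level this gives $\alpha\simeq1/132$ and $n_c\simeq3.5\times10^{32}$.

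Globally $\phi$ is a section of a U(2) bundle with curvature $[\D_a,\D_b]=-i\cF_{ab}$, where $\cF=(g\,\vec\tau\cdot\vec F+g'Y)/2$. Since $dY=0$, the integer
\begin{gather}
n=\frac{g'}{2\pi}\int_\Sigma Y
\label{flux}
\end{gather}
is the same on all surfaces $\Sigma$ which enclose the black hole. In the Higgs vacuum $g'Y=eF^{\rm(em)}$, so the magnetic charge is $2\pi n/e$. We choose the orientation so that $n\geq1$, and write
\begin{gather}
\nu=n/2,\qquad k=\lfloor n/2\rfloor.
\end{gather}

By a {\it black hole} we mean a smooth solution of the EWS constraint equations on a maximal slice with the following properties. The slice is diffeomorphic to $\mathbb R^3$ minus a ball and asymptotically flat in the sense of Ref.~\cite{hi}. Its boundary, the horizon, is a minimal surface of area $4\pi r_H^2$, and it contains no other compact minimal surface. The data may rotate, carry electric fields, and evolve in time. We denote the ADM mass by $M$, and its infimum over all black holes of charge $n$ by $M_{\min}(n)$. The Hamiltonian constraint reads
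\begin{gather}
R=16\pi G\mu+|\Pi|^2,
\label{ham}
\end{gather}
where $R$ and $\Pi$ are the scalar and extrinsic curvatures of the slice and $\mu$ is the energy density.

The basic example is the RN black hole, with
\begin{gather}
gA^3=g'B=\nu(1-\cos\theta)\,d\varphi,\qquad A^1=A^2=0,\qquad \phi=(0,\rho_0/\sqrt2)^T.
\label{rnf}
\end{gather}
It has
\begin{gather}
r^2\mu=U_{RN}(r)=\frac{\nu^2}{2e^2r^2},\qquad
M=M_{RN}(r_H)=\frac{r_H}{2G}+\frac{2\pi\nu^2}{e^2r_H},\qquad
r_H>r_e=\frac{\nu}{\sqrt\alpha\,M_P},
\end{gather}
and $M_{RN}(r_e)=M_e$. In the symmetric phase, where $\phi=0$ and the SU(2) flux takes its smallest value $\nu-k$, one has instead
\begin{gather}
r^2\mu=U_S(r)=\frac{q^2}{2r^2}+V_0r^2,\qquad
q^2=\frac{\nu^2}{g'^2}+\frac{(\nu-k)^2}{g^2}.
\label{US}
\end{gather}

We need two results from geometry. The first concerns stable horizons. A closed connected orientable stable minimal surface of genus $\gamma$ obeys \cite{gib}
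\begin{gather}
\frac12\int_\Sigma R\leq4\pi(1-\gamma).
\label{stab1}
\end{gather}
This applies to our horizon, which minimizes area (Lemma 4.1 of Ref.~\cite{hi}). There is also a version which needs no slice. Let $\Sigma$ be a marginally outer trapped surface which is spacetime stably outermost, with outgoing and ingoing null normals normalized by $\ell\cdot\bar\ell=-1$. If $T_{ab}\ell^a\ell^b\geq0$, then (Lemma 3.3 of Ref.~\cite{djr})
\begin{gather}
8\pi G\int_\Sigma T_{ab}\,\ell^a\bar\ell^b\leq4\pi(1-\gamma).
\label{stab2}
\end{gather}

The second is the Geroch monotonicity \cite{ger} for the weak inverse mean curvature flow which starts from the horizon (Theorem 3.1, Lemmas 4.2, 5.6, 7.4, and Formula 5.8 of Ref.~\cite{hi}). The flow provides, for every $r>r_H$, a closed connected $C^1$ surface $\Sigma_r$ of area $4\pi r^2$ which encloses the horizon. The Hawking mass starts at $r_H/2G$, its limit is at most $M$, and its growth gives
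\begin{gather}
M\geq\frac{r_H}{2G}+\int_{r_H}^\infty dr\,\Big[\frac{\gamma(r)}{2G}
+\frac1{16\pi G}\int_{\Sigma_r}\Big(R+2\frac{|\nabla H|^2}{H^2}+|S|^2\Big)\Big].
\label{geroch}
\end{gather}
Here $\gamma(r)$, $H$, and $S$ are the genus, the mean curvature, and the traceless second fundamental form of $\Sigma_r$.

\section{Electroweak Energy on a Closed Surface}

Let $\Sigma$ be a closed connected oriented $C^1$ surface of area $4\pi r^2$ which carries the flux (\ref{flux}). In an oriented orthonormal frame $(e_1,e_2)$ tangent to $\Sigma$, define
\begin{gather}
b=g'Y_{12},\qquad s=g|\vec F_{12}|,\qquad
\mu_\Sigma=\frac{b^2}{2g'^2}+\frac{s^2}{2g^2}+|\D_1\phi|^2+|\D_2\phi|^2+V.
\end{gather}
The difference $\mu-\mu_\Sigma$ is a sum of squares of the remaining components of $\vec F$, $Y$, and $\D\phi$, so $\mu\geq\mu_\Sigma$. We have $\int b=4\pi\nu$, and we put $\int s=4\pi\sigma$. The quantity $\sigma$ measures the unscreened SU(2) flux. It is gauge invariant and is defined even where the Higgs field vanishes.

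We first show that screening costs Higgs gradient energy. The one-form $j={\rm Im}\,(\phi^\dagger\D\phi)$ is globally defined, and
\begin{gather}
dj(e_1,e_2)=2\,{\rm Im}\big[(\D_1\phi)^\dagger\D_2\phi\big]-\phi^\dagger\cF_{12}\phi.
\end{gather}
The eigenvalues of $\cF_{12}$ are $(b\pm s)/2$. So Stokes' theorem gives
\begin{gather}
\int_\Sigma\big(|\D_1\phi|^2+|\D_2\phi|^2\big)\geq\int_\Sigma\phi^\dagger\cF_{12}\phi
\geq\frac14\int_\Sigma\rho^2(b-s).
\end{gather}
Hence $\int\mu_\Sigma\geq\int P(b,s,\rho^2)$, where
\begin{gather}
P(b,s,u)=\frac{b^2}{2g'^2}+\frac{s^2}{2g^2}+\frac u4(b-s)+\frac\lambda8(u-\rho_0^2)^2.
\end{gather}
The quadratic part of $P$ is
\begin{gather}
\frac1{2g'^2}\Big(b+\frac{g'^2u}4\Big)^2+\frac1{2g^2}\Big(s-\frac{g^2u}4\Big)^2
+\frac{4\lambda-g^2-g'^2}{32}\,u^2,
\end{gather}
so $P$ is convex precisely under the condition (\ref{hz}). With $\bar u$ the average of $\rho^2$, Jensen's inequality gives
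\begin{gather}
\int_\Sigma\mu_\Sigma\geq4\pi r^2\,P\Big(\frac\nu{r^2},\frac\sigma{r^2},\bar u\Big).
\label{jensen}
\end{gather}

Next we show that an odd flux cannot be screened completely on a sphere, using Lubkin's family of loops \cite{lub}. By $C^1$ approximation we may take the sphere to be smooth. Sweep it once by based loops $c_z(t)$, $0\leq z\leq1$, with $c_0$ and $c_1$ constant. Their holonomies $\Omega(z)\in{\rm U}(2)$ satisfy $\Omega(0)=\Omega(1)=1$ and
\begin{gather}
\Omega^{-1}\frac{d\Omega}{dz}=\pm i\int T^{-1}\cF(\pd_zc,\pd_tc)\,T\,dt,
\label{hol}
\end{gather}
where $T$ is the parallel transport along the loop. Write $\Omega=e^{i\chi}\Omega_0$ continuously, with $\Omega_0\in{\rm SU}(2)$ and $\chi(0)=0$. The trace of (\ref{hol}) gives $\chi(1)=\pm\pi n$. For odd $n$ the path $\Omega_0$ therefore joins $1$ to $-1$ on the unit three-sphere, and has length at least $\pi$. The traceless part of (\ref{hol}) bounds this length by $\frac12\int s=2\pi\sigma$, so $\sigma\geq1/2$. Thus
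\begin{gather}
\nu-\sigma\leq k
\label{odd}
\end{gather}
on a sphere. For even $n$ this is trivially true on any surface.

Now define
\begin{gather}
U_n(r)=\min_{0\leq f^2\leq k,~\rho\geq0}\Big[\frac{\nu^2}{2g'^2r^2}+\frac{(\nu-f^2)^2}{2g^2r^2}
+\frac14f^2\rho^2+\frac\lambda8r^2(\rho^2-\rho_0^2)^2\Big],
\label{Un}
\end{gather}
where $f$ and $\rho$ are numbers. For $n=2$ the bracket is the potential of the spherical Cho-Maison ansatz \cite{bk,cko}. The choices $(f^2,\rho)=(0,\rho_0)$ and $(k,0)$ show that
\begin{gather}
\frac{\nu^2}{2g'^2r^2}\leq U_n\leq\min(U_{RN},U_S).
\label{Ubounds}
\end{gather}
If $\sigma<\nu$, the right side of (\ref{jensen}) is $4\pi$ times the bracket at $f^2=\nu-\sigma$ and $\rho^2=\bar u$, and these values are admissible by (\ref{odd}). If $\sigma\geq\nu$, the first two terms of $\mu_\Sigma$ already give $\int\mu_\Sigma\geq4\pi U_{RN}$ by the Schwarz inequality. We have proved the following.

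{\it For even $n$ and any genus, and for odd $n$ on a sphere, every field configuration satisfies}
\begin{gather}
\int_\Sigma\mu_\Sigma\geq4\pi U_n(r).
\label{surf}
\end{gather}

To evaluate $U_n$, put $x=f^2$. The minimum over $\rho$ lies at
\begin{gather}
\rho^2=\max\Big(0,\;\rho_0^2-\frac x{\lambda r^2}\Big),
\label{rhomin}
\end{gather}
where the last three terms of the bracket add up to $\Phi(x)/(2g^2r^2)$, with
\begin{gather}
\Phi(x)=(\nu-x)^2+\frac{M_W^2}{M_H^2}\Big[M_H^4r^4-\max(0,M_H^2r^2-x)^2\Big].
\end{gather}
This function is strictly convex because $M_W<M_H$. We have $\Phi'(0)=2(M_W^2r^2-\nu)$, and $\Phi'(k)\leq0$ when $M_H^2r^2\leq k$. Therefore
\begin{gather}
U_n=U_{RN}\quad\text{if}~~r\geq\frac{\sqrt\nu}{M_W}~~\text{or}~~n=1,\qquad\qquad
U_n=U_S\quad\text{if}~~r\leq\frac{\sqrt k}{M_H}.
\label{phases}
\end{gather}
Between these radii the minimum lies at the smaller of $k$ and $M_H^2(\nu-M_W^2r^2)/(M_H^2-M_W^2)$. For even $n$ this gives
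\begin{gather}
U_n=U_{RN}-\frac{M_H^2}{M_H^2-M_W^2}\,\frac{(\nu-M_W^2r^2)^2}{2g^2r^2},\qquad
\frac{\sqrt\nu}{M_H}\leq r\leq\frac{\sqrt\nu}{M_W}.
\label{corona}
\end{gather}
The three ranges are the symmetric core, the corona, and the exterior of Ref.~\cite{mald}.

In the first case of (\ref{phases}) we can also say when (\ref{surf}) is saturated. The only minimizer is $f=0$, so equality excludes $\sigma<\nu$. The Schwarz argument for $\sigma\geq\nu$ then forces
\begin{gather}
\D_1\phi=\D_2\phi=0,\qquad\rho=\rho_0,\qquad b=s=\nu/r^2.
\label{sat}
\end{gather}

Finally, $U_n$ is strictly decreasing. Indeed, (\ref{rhomin}) gives $|\rho^2-\rho_0^2|\leq\nu/(\lambda r^2)$ at a minimizer. There the derivative $r\pd_r$ of the bracket at fixed $f$ and $\rho$ is at most
\begin{gather}
-\frac{\nu^2}{g'^2r^2}+\frac{\nu^2}{4\lambda r^2}<0.
\end{gather}
So the continuous function $U_n$ has a negative upper right derivative everywhere. By (\ref{Ubounds}) it decreases from infinity to zero, and there is a unique radius $r_n\leq r_e$ with
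\begin{gather}
8\pi G\,U_n(r_n)=1.
\label{rn}
\end{gather}

\section{Minimal Horizon and Electroweak Penrose Inequality}

Consider the horizon first. From (\ref{ham}) and (\ref{stab1}) we have
\begin{gather}
8\pi G\int_\Sigma\mu_\Sigma\leq4\pi(1-\gamma).
\label{hor}
\end{gather}
The same follows from (\ref{stab2}) for a stable marginally trapped surface. This is because the electroweak fields obey the null energy condition and
\begin{gather}
T_{ab}\,\ell^a\bar\ell^b=\tfrac12(T_{00}-T_{33})=\mu_\Sigma+\tfrac12\big(\vec F_{03}^2+Y_{03}^2\big),
\end{gather}
where $e_0$ and $e_3$ are the unit normals. The left side of (\ref{hor}) is positive, so $\gamma=0$, and (\ref{surf}) gives $8\pi GU_n(r_H)\leq1$. {\it Every stable horizon of charge $n$, static or dynamical, thus has}
\begin{gather}
r_H\geq r_n.
\label{area}
\end{gather}

Now consider the leaves $\Sigma_r$ in (\ref{geroch}), all of which carry the flux $n$. If $\Sigma_r$ is a sphere, the square bracket is at least $4\pi U_n(r)$ by (\ref{ham}) and (\ref{surf}). If $\gamma(r)\geq1$, it is at least $1/2G$, and this exceeds $4\pi U_n(r)$ because $r>r_H\geq r_n$. This proves (\ref{main}). Moreover, $\cM_n'=1/2G-4\pi U_n$ changes sign only at $r_n$. We arrive at the main result.

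{\it If $M_H\geq M_Z$, every black hole of charge $n$ satisfies}
\begin{gather}
M\geq\cM_n(r_H)\geq M_n,\qquad
M_n\equiv\cM_n(r_n)=\int_0^\infty\min\Big(\frac1{2G},\,4\pi U_n(r)\Big)\,dr.
\label{pen}
\end{gather}
{\it If $r_H\geq\sqrt\nu/M_W$ or $n=1$, this reads}
\begin{gather}
M\geq\frac{r_H}{2G}+\frac{2\pi\nu^2}{e^2r_H},
\label{penrn}
\end{gather}
{\it with equality only for the RN black hole.}

Only the last clause remains to be proved. In case of equality almost every leaf is a sphere which saturates (\ref{surf}) and has $\nabla H=0$, $S=0$, and $R=16\pi G\mu_\Sigma$. As shown in Section 8 of Ref.~\cite{hi}, the condition $\nabla H=0$ and the absence of other minimal surfaces imply that the flow has no jumps and foliates the slice smoothly. Hence $\Pi=0$ and $\mu=\mu_\Sigma$ everywhere. With (\ref{sat}) this gives $\D\phi=0$ and $\rho=\rho_0$, so the only field is a radial electromagnetic field of strength $\nu/(er^2)$. Since $S=0$ and $H=H(r)$, the metric is $dr^2/A(r)+r^2h_0$ with a fixed two-metric $h_0$ of area $4\pi$. Since $R$ depends only on $r$, $h_0$ has constant curvature. Integrating (\ref{ham}) then gives the RN metric.

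To display the hair energy, let $\hat U_k=U_{2k}-k^2/(2g'^2r^2)$, with $\hat U_0=0$. It obeys $0\leq\hat U_k\leq V_0r^2$ and $\hat U_k(\sqrt k\,r)=k\,\hat U_1(r)$. From (\ref{phases}) and (\ref{corona}) we find
\begin{gather}
4\pi\int_0^\infty\hat U_k\,dr
=\frac{2\pi k^{3/2}}{g^2}\Big[\frac{M_W^2}{3M_H}+M_H-\frac{(M_H-M_W)^2(3M_H+M_W)}{3M_H(M_H+M_W)}\Big]
=E_0k^{3/2},
\label{hair}
\end{gather}
with $E_0$ given by (\ref{E0}). For $x\leq k$ we have $(\nu-x)^2\geq(\nu-k)^2+(k-x)^2$, and so
\begin{gather}
U_n\geq\frac{q^2}{2r^2}+\hat U_k.
\label{split}
\end{gather}
It follows that
\begin{gather}
\cM_n(r_H)\geq\frac{r_H}{2G}+\frac{2\pi q^2}{r_H}+E_0k^{3/2}-\frac{4\pi}3V_0r_H^3,
\label{small}
\end{gather}
with equality for even $n$ and $r_H\leq\sqrt\nu/M_H$. At $r_H=r_n$ this yields
\begin{gather}
M\geq\frac{M_P}{2\sqrt\alpha}\sqrt{n^2\cos^2\theta_W+(n-2k)\sin^2\theta_W}
+E_0k^{3/2}-\frac{4\pi}3V_0r_n^3.
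\label{floor}
\end{gather}
The second term under the root is present only for odd $n$. For $n=2$ the last term is smaller than $10^{-45}$ GeV, so every black hole with the Cho-Maison charge is heavier than $\cos\theta_WM_P/\sqrt\alpha+1.9$ TeV.

\section{Reissner-Nordstr\"om versus Hairy Black Hole: Critical Charge}

To see how good (\ref{pen}) is, we need black holes without spherical symmetry. We obtain them by Bartnik's quasi-spherical method \cite{bart}. On $[r_H,\infty)\times S^2$ choose smooth spatial fields $\vec A$, $B$, $\phi$, and set $\Pi$, the electric fields, and $\D_0\phi$ to zero. The Gauss and momentum constraints then hold. Take the metric
\begin{gather}
\frac{dr^2}A+r^2d\Omega^2,\qquad A=1-\frac{2G\,m(r,\theta,\varphi)}r.
\end{gather}
Then $r^2\mu=AK+U$, where $K\geq0$ contains the radial components and $U=r^2\mu_\Sigma$. Neither depends on $A$. We suppose that outside a shell $r_1\leq r\leq r_2$, with $r_1>r_H$, we have $K=0$ and $U=U(r)$, and that $U=U_{RN}$ for $r\geq r_2$.

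With $v=A^{-1/2}$ the scalar curvature is $R=2[1-\Delta v/v-\pd_r(rA)]/r^2$, where $\Delta$ and $\nabla$ now refer to the unit sphere. So (\ref{ham}) becomes a parabolic equation, which can be written in the two forms
\begin{gather}
2r\pd_rv=v^2\Delta v+v-v^3+8\pi G(Kv+Uv^3),\label{pv}\\
r\pd_rm=\frac{\Delta m}{2A}-\frac{3\nabla A\cdot\nabla m}{4A^2}+4\pi r(AK+U).\label{pm}
\end{gather}
We start from $m(r_H)=r_H/2G$ and use the spherical solution up to $r_1$. By the maximum principle for (\ref{pm}), the solution satisfies
\begin{gather}
0<m\leq m_+(r)=\frac{r_H}{2G}+4\pi\int_{r_H}^r\max_{S^2}(K+U)\,dr'
\end{gather}
as long as it exists. Assume that
\begin{gather}
8\pi GU(r_H)<1,\qquad 2Gm_+(r)<r\quad\text{for all}~r>r_H.
\label{exist}
\end{gather}
Then $v$ lies between $1$ and a constant for $r\geq r_1$, so (\ref{pv}) is uniformly parabolic in the variable $\ln r$. The Krylov-Safonov and Schauder estimates \cite{lieb} bound all derivatives of $v$ uniformly, and the solution exists for all $r$. The Schauder estimate for (\ref{pm}), read as a linear equation for $m$, then bounds all derivatives of $m$ with respect to $\ln r$ and the angles. So the metric is asymptotically flat, with
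\begin{gather}
M=\lim_{r\to\infty}\langle m\rangle\leq m_+(\infty),
\label{Mplus}
\end{gather}
where $\langle\cdot\rangle$ is the angular average. By (\ref{exist}), $A$ has a simple zero at $r_H$, which is therefore a smooth minimal boundary. The other spheres have positive mean curvature, so no other compact minimal surface exists. Thus (\ref{exist}) guarantees a black hole in the sense of Section II. For later use we record the average of (\ref{pm}),
\begin{gather}
\frac{d\langle m\rangle}{dr}=\frac G{2r^2}\Big\langle\frac{|\nabla m|^2}{A^2}\Big\rangle+4\pi\langle AK+U\rangle.
\label{avg}
\end{gather}

We apply this first to the W mode which is known to destabilize small RN black holes \cite{lnw,gv}. For $n\geq2$ and $r_H>r_e$, add to (\ref{rnf}) the field
\begin{gather}
w\equiv g(A^1-iA^2)=\epsilon\,\eta(r)\,y(\theta)\,e^{i\varphi}(d\theta+i\sin\theta\,d\varphi),\qquad
y=\cos^{n-2}\frac\theta2,
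\end{gather}
where $\eta$ is real, smooth, and supported in $(r_1,r_2)$. This is regular at $\theta=0$, and also at $\theta=\pi$ after multiplication by the transition function $e^{-in\varphi}$. On each sphere it satisfies $dw-igA^3\wedge w=0$, and $gF^3_{\theta\varphi}=(\nu-\epsilon^2\eta^2y^2)\sin\theta$. Hence
\begin{gather}
K=\frac{\epsilon^2y^2\eta'^2}{g^2},\qquad
U=U_{RN}+\frac{\epsilon^2y^2\eta^2}{g^2}\Big(M_W^2-\frac\nu{r^2}\Big)+\frac{\epsilon^4y^4\eta^4}{2g^2r^2}.
\end{gather}
Condition (\ref{exist}) holds for small $\epsilon$. The difference between $m$ and the RN mass function solves (\ref{pm}) with a compactly supported source of order $\epsilon^2$. So this difference and $\nabla m$ are uniformly $O(\epsilon^2)$. Integrating (\ref{avg}) and using $\langle y^2\rangle=1/(n-1)$, we obtain
\begin{gather}
M=M_{RN}(r_H)+\frac{4\pi\epsilon^2}{(n-1)g^2}\,I[\eta]+O(\epsilon^4),\nn\\
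I[\eta]=\int_{r_H}^\infty\Big[A_{RN}\,\eta'^2+\Big(M_W^2-\frac\nu{r^2}\Big)\eta^2\Big]dr,\qquad
A_{RN}=\Big(1-\frac{r_H}r\Big)\Big(1-\frac{r_e^2}{r_Hr}\Big).
\label{pert}
\end{gather}
For fixed $\eta$ the error is uniform as $r_H\to r_e$, since $A_{RN}$ stays away from zero for $r\geq r_1$.

Take $\eta=(r_H/r)^\beta$ with $\beta=\sqrt n$. Using $A_{RN}\leq1-r_H/r$ we find
\begin{gather}
r_HI\leq\frac{M_W^2r_H^2}{2\beta-1}-\frac{\beta^3}{2(2\beta+1)(\beta+1)}.
\end{gather}
This is negative when $2M_W^2r_H^2\leq(\beta-1)^2$, because
\begin{gather}
(2\beta-1)\beta^3-(\beta-1)^2(2\beta+1)(\beta+1)=3\beta^2-\beta-1>0.
\end{gather}
We can make $\eta$ compactly supported with an arbitrarily small change of $I$. At infinity this is clear, and at the horizon a logarithmic cutoff does it, since $A_{RN}$ vanishes there. With (\ref{penrn}) we conclude the following.

{\it At given area and charge, the RN black hole is the unique lightest black hole if $\sqrt2M_Wr_H\geq\sqrt n$. It is not the lightest if $\sqrt2M_Wr_H\leq\sqrt n-1$.}

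The extremal case is sharper. With $x=r/r_e-1$ we have $A_{RN}\leq x^2$ and $M_W^2r_e^2=\nu n/n_c$, so
\begin{gather}
r_eI\leq\int_0^\infty\Big[x^2\Big(\frac{d\eta}{dx}\Big)^2+\nu\Big(\frac n{n_c}-\frac1{(1+x)^2}\Big)\eta^2\Big]dx.
\end{gather}
The infimum of $\int x^2(d\eta/dx)^2dx/\int\eta^2dx$ over compactly supported $\eta$ is the Hardy constant $1/4$. By scale invariance it can be approached with support arbitrarily close to $x=0$. So $I$ can be made negative when $\nu(1-n/n_c)>1/4$, or $2n(n_c-n)>n_c$. This holds for $2\leq n\leq n_c-1$, since then $n(n_c-n)\geq n_c-1>n_c/2$. Fixing such an $\eta$ and a small $\epsilon$ in (\ref{pert}), and taking $r_H$ close to $r_e$, we obtain a black hole with $M<M_e$.

On the other hand, $n\geq n_c$ is equivalent to $r_e\geq\sqrt\nu/M_W$. In that case, and for $n=1$, (\ref{phases}) gives $r_n=r_e$ and $M_n=M_e$, and RN black holes approach this value. {\it Therefore}
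\begin{gather}
M_{\min}(n)=M_e\quad\text{for}~~n=1~~\text{and}~~n\geq n_c,\qquad\quad
M_{\min}(n)<M_e\quad\text{for}~~2\leq n\leq n_c-1.
\label{crit}
\end{gather}
This decides the validity of the extremal bound for all charges, with at most one exception.

\section{Minimal Mass of the Remnant Black Hole}

It remains to bound $M_{\min}(n)$ from above for $2\leq n<n_c$. We join a core in the symmetric phase to an RN exterior across a shell of thickness $\delta$ at the radius $r_s$, where
\begin{gather}
\delta=\frac1{\sqrt{M_WM_H}},\qquad r_s=\sqrt\nu\,\delta.
\end{gather}
The difficulty is that the whole SU(2) flux has to be created inside the shell, at an energy cost of order $\nu$.

Let $L^p$ be the line bundle on the unit sphere with connection $d-ip\,\zeta\,d\varphi$, where $\zeta=\sin^2(\theta/2)$. In the core we take $\phi=0$ and the connection $\D^{(0)}$ of $L^{n-k}\oplus L^k$, for which $U=U_S$. We need a unit section $\xi$ of this bundle with a small covariant derivative.

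Let $N=\lceil\sqrt\nu\,\rceil$ and $\theta_j=j\pi/N$ for $j=0,\dots,N$. Choose smooth functions $\chi_j(\theta)$, equal to one for $|\theta-\theta_j|\leq\pi/4N$ and to zero for $|\theta-\theta_j|\geq3\pi/4N$, such that
\begin{gather}
\sum_j\chi_j^2=1,\qquad\sum_j\chi_j'^2\leq4N^2.
\end{gather}
On each overlap one can take the cosine and sine of an angle which runs from $0$ to $\pi/2$ with slope at most $2N$. Put $p_j=n-k$ for even $j$ and $p_j=k$ for odd $j$, so that $p_j\leq N^2$. With $l_j$ an integer nearest to $p_j\zeta(\theta_j)$, define
\begin{gather}
\xi=\Big(\sum_{j~{\rm even}}\chi_je^{il_j\varphi},~\sum_{j~{\rm odd}}\chi_je^{il_j\varphi}\Big)^T.
\end{gather}
Bands of equal parity do not overlap, so $|\xi|=1$. The section is regular at both poles, because $l_0=0$ and $l_N=p_N$.

On the support of $\chi_j$ with $0<j<N$ we have $\sin\theta\geq1/2N$, and $\sin\theta'\leq4\sin\theta$ for all $\theta'$ between $\theta$ and $\theta_j$. The latter gives $|\zeta(\theta)-\zeta(\theta_j)|\leq(3\pi/2N)\sin\theta$. Hence
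\begin{gather}
\frac{|l_j-p_j\zeta(\theta)|}{\sin\theta}\leq\Big(1+\frac{3\pi}2\Big)N.
\end{gather}
On the two polar caps the left side is at most $\frac12N^2\tan(3\pi/8N)$, which obeys the same bound. Since $N^2\leq4\nu$, we get
\begin{gather}
|\D^{(0)}\xi|^2\leq37N^2\leq150\,\nu.
\end{gather}

There is a unique one-form $\vec a$ for which $\D^{(1)}=\D^{(0)}-\frac i2\vec\tau\cdot\vec a$ annihilates $\xi$, and it has $|\vec a|^2=4|\D^{(0)}\xi|^2\leq600\,\nu$. The connection $\D^{(1)}$ has a parallel section and the same uniform hypercharge flux as $\D^{(0)}$. Together with $\phi=\rho_0\xi/\sqrt2$ it is therefore gauge equivalent to the RN field (\ref{rnf}). In the shell $r_s\leq r\leq r_s+\delta$ we set
\begin{gather}
\D=\D^{(0)}-\frac i2\,t(r)\,\vec\tau\cdot\vec a,\qquad\phi=\frac{\rho(r)}{\sqrt2}\,\xi.
\end{gather}
In the inner half $\rho=0$ and $t$ rises smoothly from $0$ to $1$, with $|t'|\leq3/\delta$. In the outer half $t=1$ and $\rho$ rises smoothly from $0$ to $\rho_0$, with $|\rho'|\leq3\rho_0/\delta$. The angular derivatives of $\phi$ then vanish throughout. On the unit sphere
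\begin{gather}
g\vec F_{12}=(1-t)\,g\vec F_{12}^{(0)}+t\,g\vec F_{12}^{(1)}-t(1-t)\,\vec a_1\times\vec a_2,
\end{gather}
whose norm is at most $\nu+|\vec a|^2/8\leq76\,\nu$. Using $r\leq2r_s$ and $V_0=1/(2g^2\delta^4)$, we find
\begin{gather}
K=\frac{t'^2|\vec a|^2}{2g^2}+\frac{r^2\rho'^2}2\leq\frac{2700\,\nu}{g^2\delta^2},\qquad
U\leq\frac{\nu^2}{2g'^2r^2}+\frac{2890\,\nu}{g^2\delta^2}.
\end{gather}
Let $U_+=U_S$ for $r<r_s$ and $U_+=U_{RN}$ for $r\geq r_s$. We have shown that
\begin{gather}
m_+(r)\leq\frac{r_H}{2G}+4\pi\int_{r_H}^rU_+\,dr'+8400\,E_1\nu,\qquad
E_1=\frac{8\pi}{3g^2}\sqrt{M_WM_H}\simeq1.97~{\rm TeV},
\label{shell}
\end{gather}
where the last term is absent for $r\leq r_s$.

We now compare $M_{\min}(n)$ with
\begin{gather}
M_+=\int_0^\infty\min\Big(\frac1{2G},\,4\pi U_+\Big)dr.
\end{gather}
In terms of $z=r/r_s$ and $\kappa=g^2q^2/\nu^2\geq g^2/g'^2>3$, we have
\begin{gather}
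U_S=\frac\nu{2g^2\delta^2}\Big(\frac\kappa{z^2}+z^2\Big),\qquad
U_{RN}-U_S\leq\frac\nu{2g^2\delta^2}\Big(\frac1{z^2}-z^2\Big).
\label{z}
\end{gather}
So $d\ln U_S/dz\leq-1$ for $z\leq1$, and $U_+$ is decreasing. There are two cases.

Suppose first that $8\pi GU_S(0.99\,r_s)<1$. Choose $r_H<0.99\,r_s$ just above the root of $8\pi GU_+=1$. Then $1-8\pi GU_+$ is positive for $r\geq r_H$, and
\begin{gather}
r_s-2Gm_+(r_s)\geq r_s\int_0^{0.01}(1-e^{-x})\,dx>4\times10^{-5}\,r_s.
\end{gather}
The shell reduces $r-2Gm_+$ by at most $16800\,GE_1\nu$, which is less than $10^{-12}\,r_s$ for $n<n_c$. So (\ref{exist}) holds. Letting $r_H$ approach the root in (\ref{Mplus}) and (\ref{shell}), we obtain
\begin{gather}
M_{\min}(n)\leq M_++8400\,E_1\nu.
\label{case1}
\end{gather}

Suppose instead that $8\pi GU_S(0.99\,r_s)\geq1$. Now use RN black holes, whose masses approach $M_e=\int_0^\infty\min(1/2G,4\pi U_{RN})\,dr$. This integrand can exceed that of $M_+$ only for $0.99<z<1$. So (\ref{z}) gives
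\begin{gather}
M_{\min}(n)\leq M_++\frac34E_1\nu^{3/2}\int_{0.99}^1\Big(\frac1{z^2}-z^2\Big)dz
\leq M_++1.6\times10^{-4}\,E_1\nu^{3/2}.
\label{case2}
\end{gather}

Since $U_+\geq U_n$, we have $M_+-M_n\leq4\pi\int(U_+-U_n)\,dr$. Subtracting $q^2/2r^2$ from both functions and using (\ref{hair}) and (\ref{split}), we find
\begin{gather}
M_+-M_n\leq\frac{4\pi}3V_0r_s^3+\frac{2\pi\nu^2}{g^2r_s}-E_0k^{3/2}=E_1\nu^{3/2}-E_0k^{3/2}.
\label{gap}
\end{gather}
The two coefficients are close, because they are the same multiple of the geometric and the harmonic mean of $M_W$ and $M_H$,
\begin{gather}
\frac{E_1}{E_0}=\frac{M_W+M_H}{2\sqrt{M_WM_H}}<1.0247.
\end{gather}
Combining (\ref{case1})--(\ref{gap}) with $\nu^{3/2}-k^{3/2}\leq\frac34\sqrt\nu$ gives
\begin{gather}
0\leq M_{\min}(n)-M_n\leq E_0\big(0.025\,\nu^{3/2}+10^4\,\nu\big).
\label{abs}
\end{gather}
Finally, we have $M_n\geq\cos\theta_W\,\nu M_P/\sqrt\alpha$ from (\ref{Ubounds}). Also $\sqrt\nu=\sqrt{\alpha n/n_c}\;M_P/M_W$, and $0.025\,\alpha E_0/(M_W\cos\theta_W)<0.0052$. {\it So, for the physical couplings and all $2\leq n<n_c$,}
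\begin{gather}
1\leq\frac{M_{\min}(n)}{M_n}\leq1+0.0052\sqrt{\frac n{n_c}}+10^{-12}.
\label{rel}
\end{gather}
For the remaining charges $M_{\min}(n)=M_n$ by (\ref{crit}).

The construction also shows that the area bound (\ref{area}) is sharp whenever $r_n\leq\sqrt k/M_H$, since the first case then applies and its root is $r_n$. For even $n$ this condition reads
\begin{gather}
n\leq n_s=\frac{2\alpha M_P^2}{M_H^2\cos^2\theta_W+M_W^2\sin^2\theta_W}\simeq1.7\times10^{32}.
\end{gather}
Here $r_n$ is the extremal RN-de Sitter radius, which is the horizon radius of the extremal solutions with a round horizon found in Ref.~\cite{gv}. So these solutions have the smallest horizon that their charge allows.

\section{Physical Implications}

Equations (\ref{pen}), (\ref{crit}), and (\ref{rel}) give the classical extremality curve of magnetic black holes in the EWS theory. The ratio $M_n/M_e$ equals one at $n=1$ and drops to $0.88$ at $n=2$. By (\ref{small}) it is back to $0.991$ near $n_s$, and it is exactly one from $n_c$ on, where the mass is about $4\times10^{28}$ g. The hypercharge bound allowed a deficit of $12\,\%$ at every charge. We now know that beyond $n_c$ no electroweak condensate, however large its amplitude or irregular its shape, produces any deficit.

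For primordial magnetic black holes, $M_n$ is the floor of the evaporation at fixed charge. The lowest floor is $M_P/(2\sqrt\alpha)$, at $n=1$. A fully evaporated remnant in the dark matter window from $10^{17}$ g to $10^{22}$ g discussed in Ref.~\cite{cko} needs a charge between about $10^{21}$ and $10^{26}$. In this range (\ref{rel}) fixes the minimal mass to a few parts in a million, and (\ref{abs}) fixes the hair energy to about $2.5\,\%$.

The inequality is also an entropy bound, because $\cM_n$ increases for $r>r_n$. For $n<n_c$ and $M\geq M_{RN}(\sqrt\nu/M_W)$, the RN black hole has a larger horizon than any other black hole of the same mass and charge. For $n=2$ this mass is $M_P^2/2M_W\simeq1.7\times10^{12}$ g, the upper end of the hairy window of Refs.~\cite{bk,cko}. The radius $1/M_W$ in (\ref{old}) thus has a meaning which is independent of staticity, symmetry, and monotonicity. Above it any hair increases the mass at fixed area. We do not claim that such heavier hairy solutions cannot exist.

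The results have several limits. First, we have discarded the radial gradients, which matter for the hair energy at small charge. For $n=2$ we prove $1.9$ TeV, while the spherical numerical solution has $3.6$ to $3.8$ TeV \cite{bk,cko}. Second, the mass bound assumes a maximal slice and a connected horizon, although the area bound needs no slice. Third, the black holes of Sections V and VI solve the constraints but need not be static, and we have not shown that a static solution attains $M_{\min}$. Fourth, the analysis is classical, and quantum gravity corrections may matter at the smallest charges. Additional matter of positive energy, such as color flux, preserves the lower bound on the mass but may raise the true minimum.

Finally, we have determined how light these objects can be, but not how many of them the early universe produces. Whether they contribute to the dark matter depends on their initial charge distribution, which remains open.

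\end{document}
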